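\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}

\title{Regular word equations have solutions of quasi-polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that a solvable regular word equation of size $n$, and more
generally a solvable quadratic word equation with a linear side, has a
solution of length $2^{O(\log^3 n)}$.
\end{abstract}

\section{Introduction}
Quadratic equations over free groups are well understood, largely
because their solutions can be drawn on surfaces. Their solvability is
NP-complete \cite{KLMT}, and a solvable one has a solution of
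polynomial length \cite{LM,KV}. Over a free monoid no cancellation is
allowed and much less is known. Diekert and Robson \cite{DR} showed
that solving quadratic word equations is NP-hard, and conjectured that
their shortest solutions also have polynomial length.

The most studied quadratic word equations are the \emph{regular} ones,
in which each variable occurs at most once on each side. It was shown
in \cite{DMN17} that these are already NP-hard. Length bounds for
special orders of the variables were obtained in \cite{DMN17} and
\cite{DMN19}. Day and Manea \cite{DM} proved that every solvable
regular equation of size $n$ can be solved by $O(n^{12})$ Nielsen
transformations, and Yonemoto \cite{Y} extended this to quadratic
equations with a \emph{linear side}, that is, a side in which no
variable is repeated. One transformation may double the length of a
solution, so the resulting length bounds are exponential.

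In this paper we will prove (see Theorem \ref{thm:main}) that for all
these equations the shortest solution has length $2^{O(\log^3 n)}$. To
our knowledge no subexponential bound was known for regular equations.
This falls short of the conjecture of Diekert and Robson in two ways:
the bound is quasi-polynomial, and we treat neither systems nor
equations with repeated variables on both sides.

We replace Nielsen transformations by a move that can change the whole
equation at polynomial cost: passing from the rows of a square-tiled
surface to its columns. We will show (see Theorem \ref{thm:diam}) that
polylogarithmically many such moves suffice to cross a connected
component of a stratum of translation surfaces. The proof uses the
suspension of Masur and Veech \cite{Ma,Ve}, the cylinder diagrams of
Kontsevich and Zorich \cite{KZ}, and the classification of components
in \cite{KZ} and \cite{B}. All implied constants are absolute.

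\section{Regular equations are described by cylinder diagrams}
A \emph{word equation} $U=V$ is a pair of words in variables and in
constants from an alphabet $A$. Its \emph{size} is $|U|+|V|$, and it is
\emph{quadratic} if each variable occurs at most twice. A
\emph{solution} is a substitution $\varphi$ of words in $A^*$ for the
variables with $\varphi(U)=\varphi(V)$. Its \emph{length} is
$|\varphi(U)|$.

\subsection{Standard form}
An equation is in \emph{standard form} if it reads
\[
x_1c_1x_2\cdots c_{d-1}x_d=x_{\pi(1)}c'_1x_{\pi(2)}\cdots
c'_{d-1}x_{\pi(d)},
\]
where $d\ge2$, $c_i,c_i'\in A^*$, and the permutation $\pi$ preserves no
set $\{1,\ldots,k\}$ with $0<k<d$. A solution is \emph{positive} if no
variable has empty value.

\begin{lemma}\label{lem:standard}
For a solvable quadratic equation of size $n$ with a linear side, there
are equations in standard form, of total size $n^{O(1)}$ and each with a
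positive solution, such that solutions of these of total length $L$
give a solution of the original equation of length at most
$L+n^{O(1)}$.
\end{lemma}
\begin{proof}
Suppose that $V$ is linear and fix a solution $\varphi$. Form a graph
whose vertices are the occurrences of constants and the positions in the
words $\varphi(x)$. Each position of $\varphi(U)=\varphi(V)$ is an edge,
joining the vertex that covers it in $U$ to the one that covers it in
$V$. Erasing the components without constants gives another solution.
At most $n$ paths remain. Each has a constant at one end, so it meets the
variables that occur once at most once. It also meets the variables
repeated in $U$ at most once, since between two such meetings there
would be a variable repeated in $V$. We substitute the values of both
kinds of variables. The equation now has size $n'\le5n$ and each variable
occurs once on each side.

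Let $w$ be the factor of $\varphi(U)$ between the starting points of the
two occurrences of $x$. Replacing $\varphi(x)$ by $w\varphi(x)$ gives
another solution, and if $w$ is empty then $\varphi(x)$ is arbitrary. So
we may assume that all values are longer than $2n'$.

Divide the variables into blocks at each $k$ for which the two sides
have the same first $k$ variables. The two occurrences of a block begin
within $n'$ letters of each other, and end within $n'$ letters of each
other. If a block is a single variable $x$, we remove copies of $w$ from
the front of $\varphi(x)$ until $|\varphi(x)|\le n'$ (or make
$\varphi(x)$ empty if $w$ is), and substitute this value. In any other
block, we split a constant prefix of length at most $n'$ off the
variable that begins first, and a constant suffix off the one that ends
last, so that the two occurrences of the block cover the same positions.
These blocks are the required equations.
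\end{proof}

\subsection{Cylinder diagrams}
A \emph{surface} is a closed connected translation surface with a finite
nonempty set of \emph{singular points}. These include all \emph{zeros}
(points of angle greater than $2\pi$), and the others are called
\emph{marked points}. A \emph{prong} is a germ of a ray going east,
north, west or south from a singular point. The set of prongs, with
their directions and the counterclockwise quarter turn $\rho$, is the
\emph{frame}. The surfaces whose prongs are identified with a fixed
frame form a finite cover of a stratum. By a \emph{component} we mean a
connected component of this cover. If the genus is $g$ and there are $s$
singular points, then the number of east prongs is
\[m=2g-2+s.\]
In particular there are at least $m-(4g-4)$ marked points.

Suppose that all regular horizontal leaves are closed. The horizontal
saddle connections, which we call \emph{pieces}, then cut the surface
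into cylinders. We identify a piece with the pair $(e,f)$ of prongs at
which it starts and ends. It occurs once on the bottom of a cylinder,
followed by the piece starting at $\rho^{-2}f$, and once on a top,
followed by the piece starting at $\rho^2f$.

\begin{definition}
A \emph{diagram} on a frame is a matching of the east and west prongs
into pieces, together with a pairing of the resulting bottoms and tops
into cylinders, such that the following graph is strongly connected. The
vertices are the cylinders, and each piece is an edge from the cylinder
below it to the cylinder above it.
\end{definition}

The possible lengths of the pieces are the positive circulations of this
graph. If a graph with $m$ edges has a positive circulation, then it has
one with values in $\{1,\ldots,m\}$: add up one simple cycle through
each edge. So every diagram is realized by a surface, and the surfaces
realizing it form a connected set. We may therefore speak of the
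component of a diagram. We write a one-cylinder diagram as a pair of
cyclic words $(\text{bottom}\mid\text{top})$.

Assign a \emph{coefficient} in $A^*$ to each north and south prong. We
regard the pieces as variables, and insert the north coefficients
between the pieces on the bottoms and the south coefficients between
those on the tops. A \emph{solution} of a diagram $D$ is a substitution
after which the bottom and the top of each cylinder are equal as cyclic
words. Its \emph{length} is the total length of the bottoms. We denote
the least length of a solution by $\ell(D)$, which is infinite if there
is none.

Suppose that after deleting a proper subset $F$ of the pieces of $D$ the
graph is still strongly connected. Then striking these pieces out of all
bottoms and tops gives a diagram $D/F$, called a \emph{minor} of $D$. Its
frame depends only on $F$ and on the frame of $D$. Each of its north and
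south prongs carries a word in $F$, and by putting these words back we
can \emph{lift} any diagram on this frame to a diagram on the frame of
$D$. Deleting one piece changes $s$ by $\pm1$. So it lowers the genus by
at most one, and preserves it if the piece joins distinct points.

\subsection{Labeling squares}
Let $Q$ be tiled by $N$ unit squares, with all singular points at
vertices. We denote its diagram by $H(Q)$. We denote by $V(Q)$ the
diagram of the surface obtained by turning $Q$ continuously clockwise
through a right angle, so that each prong $p$ takes the name of
$\rho^{-1}p$. Thus $V(Q)$ describes the vertical cylinders of $Q$. A
deformation that changes only heights preserves $V(Q)$, and one that
changes only widths preserves $H(Q)$.

\begin{lemma}\label{lem:label}
Given a solution of $H(Q)$ of length $L$, we can label the unit edges of
$Q$ by words of length at most $3L$ so that every square, with bottom,
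right, left and top labels $b,r,l,t$, satisfies
\begin{equation}\label{eqn:square}
b\,c\,r=l\,c'\,t.
\end{equation}
Here $c$ is the coefficient of the north prong at its lower right corner
and $c'$ is that of the south prong at its upper left corner, these
words being empty at regular corners. Moreover, $\ell(H(Q))$ and
$\ell(V(Q))$ differ by a factor of at most $4N$.
\end{lemma}
\begin{proof}
Label the first edge of each piece by its value. On each regular
horizontal circle of edges, label one edge by the cyclic word of its
cylinder. The other horizontal edges get the empty word. In a row of $k$
squares put $u_j=b_jc_j$ and $v_j=c_j't_j$. Then $u_1\cdots u_k=pq$ and
$v_1\cdots v_k=qp$ for some $p,q$. Label the left side of the $j$th
square by
\[l_j=u_j\cdots u_k\;p\;v_1\cdots v_{j-1}.\]
We have $l_{k+1}=pqp=l_1$ and $u_jl_{j+1}=l_jv_j$, which is
(\ref{eqn:square}).

Multiplying (\ref{eqn:square}) along a column shows that the product of
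the words $cr$ is conjugate to the product of the words $lc'$. So the
labels of the vertical saddle connections solve $V(Q)$, with length at
most $3NL+L$. For the opposite inequality exchange rows and columns.
\end{proof}

\begin{definition}
Two diagrams on the same frame differ by a \emph{step} of cost
$\log_2 4N$ if, for some set $F$ of common pieces, their minors by $F$
are $H(Q)$ and $V(Q)$ for a surface $Q$ with $N$ squares. The
\emph{distance} $\dist(D,D')$ is the least total cost of a sequence of
steps from $D$ to $D'$.
\end{definition}

Lifting two diagrams from a minor does not increase their distance.

\begin{proposition}\label{prop:dist}
We have $\ell(D')\le2^{\dist(D,D')}\ell(D)$ whenever the distance is
finite. It is finite if and only if $D$ and $D'$ lie in the same
component.
\end{proposition}
\begin{proof}
For the inequality, apply Lemma \ref{lem:label} to each step, treating
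the values of the pieces in $F$ as parts of the coefficients.

Every surface has a neighborhood parametrized by the widths and the
heights of the edges of a fixed triangulation, which we may take to be a
product. Its rational points are square-tiled after scaling. For two of
them, $(w,h)$ and $(w',h')$, we have $H(w,h)=H(w',h)$ and
$V(w',h)=V(w',h')$. Hence distances within a component are finite.

Conversely, consider a step. In each square of $Q$ insert, in the places
of $c$ and $c'$ in (\ref{eqn:square}), sides spelling the corresponding
words in $F$, and glue the new sides in pairs. Each piece of $F$ occurs
once in some $c$ and once in some $c'$, and $Q$ is connected. So there is
a real function $\zeta$ on all the sides, equal to $1$ on $F$, whose
signed sum around every polygon vanishes. Give the old sides their unit
vectors and the new sides the zero vector, and add
$\varepsilon\zeta\cdot(\cos\theta,\sin\theta)$ to every side. For small
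$\varepsilon>0$ and $0\le\theta\le\pi/2$ the polygons are embedded, so we
get a path of surfaces. The horizontal diagram at $\theta=0$ is the lift
of $H(Q)$, and the vertical diagram at $\theta=\pi/2$ is the lift of
$V(Q)$. So a step does not change the component.
\end{proof}

There are finitely many diagrams of a given size. It follows that
diagrams of bounded size in the same component are at bounded distance.

\subsection{The surface of an equation}
\begin{proposition}\label{prop:surface}
Let $U=V$ be an equation of size $n$ in standard form with a positive
solution. Then there are diagrams $D,D'$ in one component, with at most
$n$ pieces and coefficients of total length at most $n$, such that $D$
has a positive solution and $U=V$ has a solution of length at most
$n^{O(1)}\ell(D')$.
\end{proposition}
\begin{proof}
Put $\tau_i=i-\pi^{-1}(i)$. From the origin draw two broken lines with
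sides $(1,\tau_i)$, one in the order of $U$ and one in the order of $V$.
By the condition on $\pi$ the first runs strictly below the horizontal
axis and the second strictly above it, until they meet at $(d,0)$.
Gluing corresponding sides gives a square-tiled surface $Q$, whose
singular points are the vertices. Its north prongs correspond to the
$d-1$ lower vertices and its south prongs to the $d-1$ upper ones. We
give them the coefficients $c_i$ and $c_i'$, and put $D=H(Q)$.

Given a positive solution $\varphi$, change the width of the $i$th pair
of sides to $|\varphi(x_i)|$, and open each vertex into an unglued
horizontal segment as long as its coefficient. Color the $j$th vertical
unit strip by the $j$th letter of $\varphi(U)$. The gluing respects the
colors. No height has changed, so the horizontal leaves pass from side
to side as before, and reading the colors along the pieces gives a
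positive solution of $D$.

Let $Q'$ be the image of $Q$ under the shear $(x,y)\mapsto(x,y+dx)$, and
put $D'=H(Q')$. Label $Q'$ as in Lemma \ref{lem:label} from a shortest
solution of $D'$. We view $c$ and $c'$ as labels of small edges that cut
off two corners of each square. Then (\ref{eqn:square}) says that paths
which are homotopic away from the singular points have equal labels in
the free group on $A$. The side $(1,\tau_i+d)$ of the sheared polygon is
homotopic to the path that runs along the bottom of one square and then
up the right side of its column for $\tau_i+d\le2d$ squares. Assign to
$x_i$ the label of this path, which is a word in $A^*$. All sides point
northeast, so the polygon contains exactly one cut corner at each lower
or upper vertex, labeled by the coefficient of that vertex. Since the
polygon is a disc, $U$ and $V$ get the same value.
\end{proof}

\section{Some diagram in the component has a short solution}
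We will shorten the vertical segments of a solution while keeping a wide
horizontal neighborhood of every singular point. These neighborhoods
prevent the component from changing.

\begin{proposition}\label{prop:short}
Let $D$ have at most $n$ pieces, coefficients of total length at most
$n$, and a positive solution. Then some diagram $D''$ in the component
of $D$ has $\ell(D'')\le n^{O(1)}$.
\end{proposition}
\begin{proof}
Take a shortest positive solution. Make each cylinder a row of unit
squares, one for each letter, and glue the rows along the pieces. The
coefficients form the boundary of the resulting complex $X$. The squares
of a column all carry the same letter. At most $n$ columns are
\emph{open}, that is, end on the boundary, and the others are closed.

The \emph{corners} of $X$ are the ends of the pieces and the vertices on
the boundary. The \emph{depth} of a square is its horizontal distance to
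the nearest corner on the top or bottom of its row. Every column contains
a square of depth $0$, since otherwise we could erase it from the
solution. Put $T=10(n+1)$. We call a square \emph{shallow} if its depth
is less than $T$, and a maximal horizontal sequence of shallow squares a
\emph{run}. There are $O(n^2)$ shallow squares. Let $\Gamma$ be the graph
on the runs with an edge from the run of $s$ to the run of $s'$ whenever
$s'$ is the next shallow square above the shallow square $s$.

\medskip\noindent{\bf Step 1:} \emph{The graph $\Gamma$ is strongly
connected.} Suppose that no edge leaves some proper nonempty set of runs.
Let $S$ be the set of squares $s$ such that the last shallow square at
or below $s$ lies in one of these runs. Then $S$ is closed under going
up. Let $r$ be the shift by one square to the right. Since $S$ does not
divide any run, all squares of $S\triangle rS$ have depth at least $T-1$.

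An \emph{entrance} of $S$ is a unit edge of a piece with its upper square
in $S$ and its lower square outside. Closed columns have no entrances
and open ones at most one, so there are at most $n$. If one of the first
$T$ edges of a piece is an entrance then all of them are, and likewise
for the last $T$. Such a piece has length at most $n$ and consists of
entrances. Let $e_1,\ldots,e_q$ be the remaining entrances.

Suppose that $q=0$. If two adjacent squares are separated by $S$, then so
are the two squares above them. Continuing upward we find a column with
no square of depth $0$, which is impossible. So $S$ is a union of rows,
contradicting the strong connectivity of the graph of $D$.

Hence $q>0$. For $0\le k\le T/2$, the set $r^kS$ agrees with $S$ on the
squares of depth less than $T/2$. Going up commutes with $r^{-k}$ except
at the first $k$ edges of a piece. It follows that $r^kS$ is closed under
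going up, and that its entrances are the same short pieces as before,
together with the translates $e_1+k,\ldots,e_q+k$. Whether a column has
an entrance is decided by its two end squares, which have depth $0$. So
$e_1+k,\ldots,e_q+k$ lie on $q$ distinct columns, and this set of columns
does not depend on $k$.

Define a permutation $p$ by requiring that $e_i+1$ and $e_{p(i)}$ lie on
one column. The squares between them belong to $S\triangle rS$, so this
vertical segment can be shifted by up to $T/2$ through squares of
positive depth. Let $a\le n$ be the length of the cycle of $p$ through
$1$. Concatenating $a$ shifted segments, we see that for $0\le k<a$ the
edges $e_1+k$ and $e_1+k+a$ both lie on the column of $e_{p^k(1)}$. They
are separated by squares of positive depth, and their signed vertical
distance is nonzero and independent of $k$.

Erase these squares from these $a$ distinct columns. The two copies of
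each piece lose the same positions, with one exception: one copy of the
piece through $e_1$ loses $e_1,\ldots,e_1+a-1$, and the other loses the
next $a$ edges. These two adjacent blocks spell the same word. So we have
a shorter positive solution, which is a contradiction.

\medskip\noindent{\bf Step 2:} \emph{Shorten the heights.} Cut $X$ along
all vertical edges and along the horizontal midlines of the runs. We get
$O(n^2)$ rectangles of width $1$. The corners and the midlines divide
their vertical sides into $O(n^2)$ segments. The two vertical sides of a
rectangle have equal length, which says that the lengths of the segments
form a positive circulation on the set of rectangles. Replace it by an
integer one with values $O(n^2)$. This gives a complex $X'$ of polynomial
area, whose rectangles still carry their letters.

\medskip\noindent{\bf Step 3:} \emph{Close up the boundary.} The
rectangles that do not end on the boundary are the edges of $\Gamma$. By
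Step 1 we can give them widths that form a positive circulation. Give the
other rectangles width $0$. Along each midline the total widths above and
below agree, so the rectangles can be glued back in the same order, and
each coefficient shrinks to a point. In this way $X$ and $X'$ give closed
surfaces $Y$ and $Y'$. Interpolating the lengths of the vertical segments
joins $Y$ to $Y'$, so they lie in one component. The course of the
horizontal leaves does not depend on the widths. Hence $Y$ has diagram
$D$, and the letters of $X'$ give a solution of the diagram $D''$ of
$Y'$. Its length is at most the area of $X'$.
\end{proof}

\section{Every diagram in the component has a short solution}
It remains to bound the distance between two diagrams in a component. The
idea is that any number of marked points can be moved at once. We will
find a nearby diagram with a minor that has linearly many marked points,
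and use them to create a fixed proportion of the pieces of a prescribed
diagram.

\subsection{The results of Kontsevich, Zorich and Boissy}
\label{sec:classification}
We call a component, and the diagrams in it, \emph{symmetric} if the
genus is $1$, or if forgetting the marked points leads to the
hyperelliptic component of $\mathcal H(2g-2)$ or $\mathcal H(g-1,g-1)$.
We need the following facts, none of which is affected by marked points.
\begin{itemize}
\item[(i)] A stratum has no nonhyperelliptic component in genus $2$, and
one in genus $3$. In genus at least $4$ it has one if some zero has odd
order, and otherwise two, distinguished by their parity
\cite[Theorems 1 and 2]{KZ}. The parity is the Arf invariant of the
quadratic form on homology mod $2$ whose value on a simple closed curve
is its turning number plus one.
\item[(ii)] For a fixed frame, the number of components above a
nonhyperelliptic component of the stratum is two if some zero has odd
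order, and one otherwise \cite[Theorem 1.3]{B}.
\item[(iii)] A zero can be broken into two zeros of prescribed orders,
joined by a short horizontal saddle connection, by regluing small
half-discs along horizontal radii. When all orders are even this
preserves the parity \cite[Section 4.2]{KZ}, \cite{EMZ}.
\end{itemize}
By (i) and (ii), every frame has at most two nonsymmetric components, and
exactly two if $g\ge4$.

\begin{lemma}\label{lem:witness}
A symmetric component without marked points contains at most one
one-cylinder diagram. Minors of a symmetric one-cylinder diagram are
symmetric. A nonsymmetric one-cylinder diagram has a nonsymmetric minor
with five pieces and no marked points.
\end{lemma}
\begin{proof}
Consider a one-cylinder surface without marked points. If it is
symmetric, then the hyperelliptic involution has $2g+2$ fixed points. Two
are inside the cylinder. Either there is one zero and $m=2g-1$, or there
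are two zeros, which are exchanged, and $m=2g$. So every piece contains a
fixed point, and joins a prong to its image. The action of the involution
on the prongs is constant on the component, which proves the first claim.
It also shows that the top is the reverse of the bottom. Conversely, if
the top is the reverse of the bottom, the half turn of the cylinder has
$m+2=2g+s$ nonsingular fixed points, so the surface is symmetric.

Thus, allowing marked points, the symmetric one-cylinder diagrams are
those of the form $(B_1\cdots B_k\mid B_k\cdots B_1)$ for some words
$B_i$. This class is closed under minors.

For the last claim we may assume that $D$ has no marked points. Its top
is not the reverse of its bottom, so it has a minor $(abc\mid abc)$. If
$y$ follows $x$ on both sides of a minor, then some piece of $D$ lies
between them. If it does so on both sides, we replace $y$ by it and
repeat. So we can add a piece that lies between them on exactly one side.
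Doing this once gives $(abcd\mid abdc)$, after renaming. Doing it again
for $a,b$ gives five pieces without a marked point, three of which have
the same cyclic order on both sides.
\end{proof}

We call these five pieces a \emph{witness}. Any minor that contains a
witness is nonsymmetric.

\subsection{Moving points and merging cylinders}
From now on $m\ge2$ is the number of pieces. The surfaces below have
rational coordinates, and they are square-tiled with $m^{O(1)}$ squares
after scaling.

\begin{lemma}\label{lem:move}
In a one-cylinder diagram, erase any set of marked points other than the
set of all singular points, and put them back in any of the remaining
pieces, in any order. The new diagram is at distance $O(\log m)$ from the
old one.
\end{lemma}
\begin{proof}
Realize the diagram without these $k$ points as a row of unit squares.
Place the points in their old positions so that their abscissas have
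distinct fractional parts $j/(k+1)$, $1\le j\le k$. Each is the only
singular point on its vertical leaf, so raising them to distinct heights
$j/(k+1)$ preserves the vertical diagram. Now each is the only singular
point on its horizontal leaf. So we can slide them over their new
positions, again with distinct nonzero fractional parts, and preserve the
horizontal diagram. Finally we lower them.
\end{proof}

We will apply this lemma to minors. In the lift, a marked point between
$x$ and $y$ then takes with it the deleted pieces between $x$ and $y$ on
the top, and those between $x$ and $y$ on the bottom.

\begin{lemma}\label{lem:merge}
Every diagram is at distance $O(\log^2m)$ from a one-cylinder diagram.
\end{lemma}
\begin{proof}
It suffices to halve the number $k\ge2$ of cylinders at cost $O(\log m)$.
In the graph of the diagram choose a maximal family of disjoint directed
cycles of length at least $2$. Realize the diagram with integer widths at
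most $m$, integer twists and heights $2$. Keeping all widths, tilt each
piece of these cycles so that it rises by $1/2$. This preserves the
vertical diagram. The top and the bottom of a cylinder on a cycle become
rising staircases, so every regular horizontal leaf in it reaches a
tilted piece and then goes around the whole cycle. All height differences
between singular points are multiples of $1/2$, so the leaves that cross
the interior of a tilted piece form a single cylinder. Thus each cycle
has become one cylinder.

The other cylinders are unchanged, and their only cycles are loops. Pass
to the minor without these loops. Realize it with integer widths at most
$m$, giving the unchanged cylinders twist $1/(k+1)$. A vertical segment
within these cylinders crosses at most $k$ of them, so it cannot join two
singular points. We can therefore shrink their heights to $0$ without
changing the vertical diagram. At most $k/2$ cylinders remain.
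\end{proof}

\subsection{A fixed pattern}
Put $C=10^7$. Fix two orderings $B_0,A_0$ of a finite set such that every
permutation of $C$ letters is obtained by restricting them to a subset.
Let
\[
K^*=(y_1B_1y_2B_2\cdots y_{100}B_{100}\mid y_1A_1y_2A_2\cdots
y_{100}A_{100}),
\]
where the pairs $B_j,A_j$ are disjoint copies of $B_0,A_0$. This diagram
contains a witness.

\begin{lemma}\label{lem:pattern}
There is a constant $g_0$ such that every nonsymmetric one-cylinder
diagram of genus at least $g_0$ is at bounded distance from a
one-cylinder diagram that has a copy of $K^*$ as a minor.
\end{lemma}
\begin{proof}
Inserting a new piece at a north and a south prong of different singular
points merges these points. So $K^*$ is a minor of a diagram
$(x_0B\mid x_0A)$ with one singular point. By Lemma \ref{lem:merge} there
are diagrams $(x_0B'\mid x_0A')$ of either parity in $\mathcal H(6)$.
Consider $(x_0BB'\mid x_0AA')$.

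In each of these surfaces, drawn as a rectangle, the homology is spanned
by the core $\alpha$ and the segments $\gamma_x$ joining the midpoints of
the two copies of each piece $x$. All of them have turning number $0$.
The quadratic form of the last surface is the orthogonal sum of
$\langle\alpha,\gamma_{x_0}\rangle$, of
$\langle\gamma_x+\gamma_{x_0}:x\in B\rangle$ and of
$\langle\gamma_x+\gamma_{x_0}:x\in B'\rangle$. So this surface has one
zero, its genus $g_0\ge4$ does not depend on the choice of $B',A'$, and
its parity takes both values. Breaking up the zero and adding marked
points only adds pieces. By (i) and (iii), every nonsymmetric component
of genus $g_0$ contains a one-cylinder diagram with a copy of $K^*$ as a
minor.

In the given diagram, delete pieces outside a witness until the genus is
$g_0$. Then delete pieces outside the witness that are adjacent to marked
points, until no marked point is left. This minor is nonsymmetric and has
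fewer than $4g_0$ pieces. It is at bounded distance from a diagram as
above, which we lift.
\end{proof}

\subsection{Producing marked points}
\begin{proposition}\label{prop:marked}
There is $c>0$ such that, for large $m$, every nonsymmetric one-cylinder
diagram is at distance $O(\log^2m)$ from a one-cylinder diagram that has
a minor with at least $cm$ marked points.
\end{proposition}
\begin{proof}
We are free to pass to minors and lift at the end. By Lemma
\ref{lem:merge}, it is enough to reach a minor with $cm$ marked points
and any number of cylinders. If there are $m/2$ marked points we are
done. Otherwise $g>m/8$, and by Lemma \ref{lem:pattern} we may assume
that $K^*$ is a minor.

\medskip\noindent{\bf Step 1:} \emph{Isolate the pattern.} For some $j$,
at most $m/50$ pieces lie between $x=y_j$ and $y=y_{j+1}$ on the top or
on the bottom. Delete those that are not in $B_j$. We get a diagram
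\[(xB_0yB\mid xA_0yA),\]
where $D_0=(zB\mid zA)$ has genus at least $m/8-m/50>m/10$. Realize it by
a row of unit squares, and tilt $x$ up and $y$ down by $1/2$. This
preserves the vertical diagram. Put $K=(z'B_0\mid z'A_0)$. The new
surface has two horizontal cylinders: $Z_0$, with the bottom of $K$ and
the top of $D_0$, and $Z_\infty$, with the bottom of $D_0$ and the top of
$K$.

Delete pieces of $D_0$ that join distinct singular points until it has
only one. It then has $2L+1$ pieces, where $L\ge m/11$. Realize the
diagram by two rows of $2L+1$ unit squares, the pieces of $D_0$ having
width $1$.

\medskip\noindent{\bf Step 2:} \emph{Insert $L$ rows.} Let $\sigma$ and
$\eta$ be the successor maps on the top and on the bottom of $D_0$. Since
$D_0$ has one singular point, its pieces can be listed cyclically as
$x_1,\ldots,x_{2L+1}$ with $\eta x_i=\sigma x_{i+1}$. Put
$\sigma_0=\sigma$, and obtain $\sigma_j$ from $\sigma_{j-1}$ by
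exchanging the values at $x_j$ and $x_{j+1}$. Thus
\[
\sigma_jx_i=\eta x_i\quad(i\le j),\qquad \sigma_jx_{j+1}=\sigma x_1,
\qquad \sigma_jx_i=\sigma x_i\quad(i>j+1).
\]
Each exchange either joins two cycles, or splits one and separates $x_j$
from $x_{j+1}$. Both $\sigma_0$ and $\sigma_{2L}=\eta$ have one cycle, so
exactly $L$ exchanges split. For each such $j$ make a row $Z_j$ of unit
squares, indexed in cyclic order by the cycle of $\sigma_j$ through
$x_j$. Cut the surface along the pieces of $D_0$. Into the cut $x$ insert
the squares with index $x$, in order of increasing $j$.

Since $x_{j+1}$ does not occur in $Z_j$, each new vertical edge lies
either between $x_i$ and $\sigma x_i$ in a row with $j<i-1$, or between
$x_i$ and $\eta x_i$ in a row with $j\ge i$. On both sides of each
inserted stack of squares, the edges of the first kind lie below those of
the second kind. So the first kind prolong the vertical saddle
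connections that end at the singular point of $D_0$, and the second kind
prolong those that start there. The vertical diagram is therefore
unchanged.

The edge between $x_j$ and $\eta x_j$ in $Z_j$ starts at the singular
point. So every row has a singular point on its bottom, and each row is a
horizontal cylinder. In the new diagram the pieces of $K$ lead from
$Z_\infty$ to $Z_0$, and all other pieces lead from smaller indices to
larger ones.

\medskip\noindent{\bf Step 3:} \emph{Select rows.} Form the bipartite
graph whose vertices are the $2L+2$ tops and bottoms not belonging to
$K$, and whose edges are the pieces on them. Let $E$ be a minimal set of
edges covering all vertices. It is a disjoint union of stars. Following
$E$ forward from any row we reach $Z_\infty$, and following it backward
we reach $Z_0$. So $E$ together with one piece of $K$ forms a minor. A
star with one edge is a piece that follows itself on both sides of this
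minor, and so gives a marked point. If there are $L/20$ such stars we are
done.

Otherwise, the number of inserted rows whose top and bottom are both
leaves of stars with at least two edges is at least
\[L-L/10-(2L+2)/3\ge L/5.\]
The two stars of such a row are different, since one is centered at a top
and the other at a bottom. Reserve a random edge in each star, and
\emph{select} such a row if neither of its two edges is reserved. This
has probability at least $1/4$, so for some choice $L/20$ rows are
selected. The edges of $E$ that do not meet selected rows still cover all
the other tops and bottoms.

Hence through each inserted row there is a directed path in $E$ from
$Z_0$ to $Z_\infty$ that meets no other selected row. Take these $L$
paths, and add paths that avoid all selected rows until their number
$W\le2L$ is divisible by $C$. Give each piece outside $K$ a width equal
to the number of paths through it, deleting those of width $0$. Keep $C$
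pieces of $K$, each of width $W/C$. With heights $1$ and integer twists,
this minor is realized by a square-tiled surface $Q$ in which every
selected row is a single square.

\medskip\noindent{\bf Step 4:} \emph{Pass to the columns.} The vertical
flow from the bottom of $Z_0$ to the top of $Z_\infty$ gives a
permutation $\beta$ of $W$ unit intervals. Crossing $K$ then permutes $C$
equal blocks of intervals by a permutation $\theta$. By the choice of
$B_0,A_0$ we can make $\theta$ arbitrary without changing $\beta$. The
columns of $Q$ are the cycles of $\theta\beta$.

Choose $\theta$ uniformly, and follow an interval for $1000$ iterations,
revealing values of $\theta$ as they are needed. The interval can return
only if some revealed value is its own block. This has probability at
most $1000/(C-1000)<1/1000$. There are at most $W/1000$ longer cycles. So
for some $\theta$ the diagram $V(Q)$ has at most $W/500\le L/250$
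cylinders.

The vertical edge of a selected square is a piece of $V(Q)$ that lies on
both sides of one cylinder. In each cylinder these pieces have the same
cyclic order on the two sides, and there are at least $L/20$ consecutive
pairs of them in all. Take the minor of $V(Q)$ formed by these pieces and
by two spanning trees of its graph, one directed toward a root and one
away from it. The trees have at most $L/125$ pieces, and each of them
separates at most two consecutive pairs. Every other pair gives a marked
point, so there are at least $L/20-2L/125>L/30$ marked points.
\end{proof}

\subsection{Creating prescribed pieces}
\begin{proposition}\label{prop:sort}
For every $c>0$ there is $\delta>0$ with the following property. Let $D$
and $D^*$ be one-cylinder diagrams on the same frame, where $m$ is large
and $D$ has a minor with at least $cm$ marked points. Then $D$ is at
distance $O(\log m)$ from a one-cylinder diagram that has at least
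$t=\lfloor\delta m\rfloor$ pieces in common with $D^*$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:move} we may put the marked points of the minor next to
one another. Then at least $cm$ pieces have the same cyclic order on the
top and on the bottom. Extend them to a maximal such set and write
\[D=(r_1P_1\cdots r_kP_k\mid r_1R_1\cdots r_kR_k),\qquad k\ge cm.\]
By maximality no piece occurs in both $P_j$ and $R_j$.

Suppose first that $D$ itself has at least $k/2$ marked points. Erase $t$
of them and put them back so that each follows, on the bottom, the same
north prong as it does in $D^*$. This creates $t$ pieces of $D^*$.

Otherwise at least $k/2$ of the pairs $P_j,R_j$ are not both empty. The
rest of the proof uses only Lemma \ref{lem:move}, which is symmetric in
top and bottom, so we may assume that $k/4$ of the words $R_j$ are
nonempty. At least $k/8$ of these satisfy $|P_j|+|R_j|\le16/c$. For each
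of them choose a piece $w_j$ in $R_j$. It lies in some $P_{f(j)}$ with
$f(j)\ne j$. The graph of the map $f$ is $3$-colorable, so for small
$\delta$ there is a set $J$ of $3t$ such indices with
$f(J)\cap J=\emptyset$. We call a piece \emph{busy} if it is $r_j$ or
$r_{j+1}$, or lies in $P_j$ or $R_j$, for some $j\in J$. There are at
most $3t(16/c+2)$ busy pieces.

We may assume that $D$ and $D^*$ share fewer than $t$ pieces. Then at
least $m/2-t$ pieces $(e,e')$ of $D^*$ are not in $D$ and do not end at a
marked point. To each of them attach four pieces of $D$: the piece $x$
ending at $e'$, its successors $y$ on the bottom and $u$ on the top, and
the piece $z$ starting at $e$. These are distinct. Indeed $y\ne u$
because the point is not marked, $z\ne x$ because $(e,e')$ is not in $D$,
and $z=y$ or $z=u$ would make $(e,e')$ its own successor in $D^*$. A
piece belongs to at most four such quadruples. So for small $\delta$ we
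can choose $t$ disjoint quadruples without busy pieces. We now apply
Lemma \ref{lem:move} to three minors in turn.

The first minor consists of the $r_j,r_{j+1}$ with $j\in J$ and the $3t$
chosen pieces $y,u,z$. Each $j\in J$ gives a marked point of it. Move one
of these points into each of the $3t$ pieces, and write $y',z'$ for the
first halves of $y,z$. The cyclic order of the $w_j$ on the bottom does
not change, since $f(J)\cap J=\emptyset$. We distribute the points so
that the $w_j$ get the same cyclic order on the top.

The second minor consists of the $w_j$, and all its singular points are
marked. Moving them rearranges, in any cyclic order we like, the
intervals into which the $w_j$ cut the top. Each interval contains
exactly one of the $3t$ pieces $x,y',z'$, because the cuts lie in $u,y,z$
and $u$ directly follows $x$. For each quadruple we put the interval of
$y'$ directly after that of $x$.

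The third minor consists of the pieces $x,y',z'$. In it $y'$ follows $x$
on both sides, so $x$ ends at a marked point. For all quadruples at once,
move this point into $z'$. The first half of $z'$ is then the piece
$(e,e')$.
\end{proof}

\begin{theorem}\label{thm:diam}
Two diagrams with $m$ pieces in the same component are at distance
$O(\log^3m)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:merge} we may assume that the diagrams $D_1,D_2$ have
one cylinder. In genus $1$ Lemma \ref{lem:move} finishes the proof.
Otherwise we use it to move all marked points, in a fixed order, into the
piece starting at a fixed prong of a zero. Deleting the pieces that end
at marked points then amounts to forgetting these points. So we may
assume that there are none. If the component is symmetric, then $D_1=D_2$
by Lemma \ref{lem:witness}. If $g\le3$, then $m$ is bounded. In the
remaining case there is a second nonsymmetric component, and we choose a
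one-cylinder diagram $D_3$ in it.

Fix any one-cylinder diagram $D^*$ on the frame. We treat each $D_i$ as
follows. Propositions \ref{prop:marked} and \ref{prop:sort} create
$\lfloor\delta m\rfloor$ pieces of $D^*$ at cost $O(\log^2m)$. By
Proposition \ref{prop:dist} the new diagram is still nonsymmetric, so it
has a witness. Delete the common pieces outside the witness, both from
this diagram and from $D^*$, and repeat with the two minors. After
$O(\log m)$ rounds their size is bounded. Lifting, we get a one-cylinder
diagram $D_i'$ at distance $O(\log^3m)$ from $D_i$ that contains all but
boundedly many pieces of $D^*$.

Choose a witness in each $D_i'$, and let $F$ be the set of pieces that
belong to all three diagrams and to none of the witnesses. The minors
$D_i'/F$ are nonsymmetric, have bounded size, and have the same frame.
The third is not in the component of either of the first two, since
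otherwise $D_3$ would be at finite distance from $D_1$ or $D_2$. By
Section \ref{sec:classification} there are at most two nonsymmetric
components. So $D_1'/F$ and $D_2'/F$ lie in the same one. They are
therefore at bounded distance, and so are their lifts.
\end{proof}

\subsection{The length bound}
\begin{theorem}\label{thm:main}
A solvable quadratic word equation of size $n$ with a linear side, and in
particular a solvable regular equation, has a solution of length
$2^{O(\log^3n)}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:standard} we may assume that the equation is in
standard form and has a positive solution. Let $D$ and $D'$ be given by
Proposition \ref{prop:surface}. By Proposition \ref{prop:short} their
component contains a diagram $D''$ with $\ell(D'')\le n^{O(1)}$.
Proposition \ref{prop:dist} and Theorem \ref{thm:diam} give
\[\ell(D')\le2^{\dist(D',D'')}\ell(D'')\le2^{O(\log^3n)},\]
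and the equation has a solution of length at most $n^{O(1)}\ell(D')$.
\end{proof}

\begin{corollary}
Solvability of such an equation has a certificate of $O(n\log^3n)$ bits
that can be checked in polynomial time.
\end{corollary}
\begin{proof}
The certificate lists the lengths of the values of the variables in
binary. It is shown in \cite{DR} that one can decide in polynomial time
whether a quadratic word equation has a solution with lengths given in
this way.
\end{proof}

\end{document}
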